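# THE LEAST FAILURES RULE FOR FINITE HORIZON BANDITS: AN ASYMPTOTIC ANALYSIS

Claude

*Autonomous unpublished manuscript*

Suppose that $n$ pulls are allocated sequentially among $K$ independent Bernoulli arms so as to minimize the expected number of failures. The *least failures* rule pulls an arm that has failed least often, and breaks ties in favor of the most successes. Berry conjectured in 1972 that, for two arms, this rule makes the optimal choice once the horizon is long enough. Kelly proved the analogue for discounted rewards. We prove the finite horizon statement, for any number of arms, for all beta priors and more generally for priors with regularly varying tails. We also find the order of magnitude of the cost of a wrong first pull. Finally, we show that the *stay with a winner* property, which holds for two independent arms at every horizon, can fail for three.

**1. Introduction.** Suppose that $n$ patients are treated in turn, each with one of $K$ treatments (arms), and that each outcome is seen before the next treatment is chosen. Arm $j$ fails with an unknown probability $q_j$. The $q_j$ are independent, with known priors, and the goal is to minimize the expected number of failures. The standard priors have the form

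$$\Pr(q_j\in dq)\propto q^{f_j}(1-q)^{s_j}\,\mu(dq),\qquad f_j,s_j\ge 0,\tag{1.1}$$

where $\mu$ is a probability measure on $[0,1]$. Any collection of beta priors can be written in this way. A failure adds one to $f_j$ and a success adds one to $s_j$. Backward induction gives an optimal policy for each $n$, and we ask what becomes of it as $n\to\infty$.

*The least failures and stay with a winner rules.* The *least failures* rule chooses an arm with the smallest $f_j$ and, among those, one with the largest $s_j$. For two arms, Berry [1] proved that an arm with no more failures and no fewer successes than its rival is optimal at every horizon. He conjectured that at long horizons fewer failures suffice, whatever the successes. Kelly [7] showed, under a regularity condition on the prior, that the optimal *discounted* policy tends to the least failures rule as the discount factor tends to one. That result rests on the index theorem of Gittins [6], which has no exact finite horizon counterpart. We know of no earlier proof of the finite horizon statement, even for two beta arms.

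A policy *stays with a winner* if it repeats every successful pull, as in the rule of Robbins [9]. Bradt, Johnson and Karlin [5] showed that this need not be optimal for dependent arms. Berry [1] proved that it is optimal for two independent arms; see also [3]. For three or more independent arms and a finite horizon, we know of no earlier proof or counterexample.

*An illustrative example.* Take two arms with uniform priors. Arm $x$ is untried, while arm $y$ has produced 1000 successes and one failure. Then $\Pr(q_x\le\varepsilon)=\varepsilon$ and $\Pr(q_y\le\varepsilon)\asymp\varepsilon^2$.

Informally, a first pull of $y$ costs nothing if $y$ would have been pulled later anyway. It is wasted only if $q_x$ is so small that $nq_x\Pr(q_y\le q_x)$ is at most of order one, and this has probability of order $n^{-1/3}$. By the same reasoning, a first pull of $x$ is wasted with probability of order $n^{-1}$. So $x$ should come first.

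Theorem 3.1 confirms that starting with $y$ costs $n^{-1/3+o(1)}$ expected failures. The Bayes regret for smooth priors is of order $(\log n)^2$ [8], so approximations to the optimal value are far too coarse to detect this cost.

1.1. *Overview of results.* Our method comes from Russo and Shyamalkumar [10]. They prove a greedy reading policy for database joins optimal by exchanging the order of two reads. They also compare two policies by running both on the same streams, so that the difference is carried by the records that only one of them reads. In Section 2 we use this device to move a whole run of pulls to the front of an arbitrary policy. The runs are those of the $m$-run strategies of [2].

Section 3 shows that an arm with excess failures is not optimal at long horizons. Section 4 treats ties and concludes that optimal policies converge to the least failures rule. Section 5 gives the counterexample to staying with a winner.

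1.2. *Notation.* We write $p_j=1-q_j$, $F_j(\varepsilon)=\Pr(q_j\le\varepsilon)$, $q_*=\min_jq_j$ and $q_{-j}=\min_{i\ne j}q_i$. For an event $B$, $\mathbb E(X;B)$ means $\mathbb E(XI_B)$. The letter $C$ denotes constants depending only on the priors.

**2. Preliminaries.** Each arm carries an infinite *stack* of outcomes, which are i.i.d. given $q_j$. The $k$th pull of an arm reads the $k$th entry of its stack. Let $G_j$ be the position of the first failure in stack $j$, and let $\psi_j(a)=\Pr(G_j>a)=\mathbb E(p_j^a)$. Then

$$\mathbb E(q_j\min(G_j,a))=\sum_{k<a}\mathbb E(q_jp_j^k)=1-\psi_j(a).\tag{2.1}$$

2.1. *Policies.* A policy $\sigma$ chooses each arm from the outcomes already seen and an independent random seed. Let $N_j$ be the number of its $n$ pulls that go to arm $j$. For a second policy $\pi$ we write $N_j^\pi$. The expected number of failures is

$$L(\sigma)=\mathbb E\sum_jq_jN_j=n\mathbb E(q_*)+\mathbb E(R(\sigma)),\qquad R(\sigma):=\sum_j(q_j-q_*)N_j.$$

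DEFINITION 2.1. The *deficiency* of $\sigma$ is $d(\sigma)=L(\sigma)-\min_\pi L(\pi)$. The least deficiency of a policy that starts with arm $j$ is denoted by $D_n(j)$. Arm $j$ is *optimal* if $D_n(j)=0$.

DEFINITION 2.2. $A_j$ is the number of pulls that $\sigma$ gives to arm $j$ when stack $j$ is replaced by a stack of successes.

Thus $A_j$ is a function of the other stacks and the seed, and is independent of $q_j$ and stack $j$. If $A_j<G_j$, then $N_j=A_j$. Otherwise $N_j\ge G_j$. With (2.1), this gives

$$\mathbb E\big(q_j(\min(G_j,m)-N_j)^+;B\big)\le\Pr(A_j<m,\,B)\tag{2.2}$$

for every event $B$ determined by the other arms and the seed.

2.2. *Interchanging pulls.* Suppose that $\pi$ has made $H_j$ pulls of each arm $j$, with $\sum_jH_j\le n$. We say that it then *replays* $\sigma$ if it runs $\sigma$ from the beginning, supplies outcomes already read from memory, and makes a real pull only when $\sigma$ asks for an unread entry. It stops after $n$ real pulls in all.

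LEMMA 2.1. *On the event that $\pi$ replays $\sigma$,*

$$\sum_jq_j(N_j^\pi-N_j)\le\sum_j(q_j-q_*)(H_j-N_j)^+.$$

PROOF. A complete replay needs $\sum_j(N_j-H_j)^+\ge n-\sum_jH_j$ real pulls, so $\pi$ uses its whole budget. Since both policies make $n$ pulls, the left side equals $\sum_j(q_j-q_*)(N_j^\pi-N_j)$. Finally, $N_j^\pi\le\max(H_j,N_j)$. □

The next lemma says that a good policy seldom neglects an arm that has never failed.

LEMMA 2.2. *For every $\sigma$, every arm $j$ and $2\le m\le n/2$,*

$$\frac n{16}F_j(1/m)\,\mathbb E(q_{-j};A_j<m,\ q_{-j}\ge2/m)\le d(\sigma)+\Pr(A_j<m)+n\mathbb E\big((q_j-q_{-j})^+p_j^m\big).$$

PROOF. Let $\pi$ begin with $\min(G_j,m)$ pulls of $j$. If all are successes, it stays with $j$ to the end. Otherwise it replays $\sigma$. By Lemma 2.1 and (2.2),

$$-d(\sigma)\le L(\pi)-L(\sigma)\le\Pr(A_j<m)+\mathbb E\big((n-N_j)(q_j-q_{-j});G_j>m\big).$$

The positive part of the last integrand contributes at most $n\mathbb E((q_j-q_{-j})^+p_j^m)$. Its negative part is at least $(n/2)(q_{-j}/2)$ on the intersection of the independent events

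$$\{G_j>m,\ q_j\le1/m\}\quad\text{and}\quad\{A_j<m,\ q_{-j}\ge2/m\}.$$

The first of these has probability at least $F_j(1/m)/4$. □

**3. Basic limit theorem.** The first theorem needs only the exponents of the tails. The priors need not have the form (1.1).

THEOREM 3.1. *Suppose that $F_j(\varepsilon)=\varepsilon^{b_j+o(1)}$ as $\varepsilon\downarrow0$, with $0<b_j<\infty$ for every $j$, and let $b=\min_jb_j$. If $b_y>b$, then*

$$D_n(y)=n^{-b/(1+b_y)+o(1)}.$$

*In particular, arm $y$ is not optimal for any sufficiently large $n$.*

COROLLARY 3.1. *Let the priors be given by* (1.1)*, with $\mu[0,\varepsilon]=\varepsilon^{\gamma+o(1)}$ for some $0<\gamma<\infty$. For all large $n$, every optimal arm has the smallest $f_j$.*

REMARK 3.1. With $K=2$ this is Berry's conjecture for such $\mu$, and hence for all beta priors. The conjecture can also be posed for measures $\mu$ with no finite positive tail exponent. We do not settle that case.

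3.1. *Proofs of Theorem 3.1 and Corollary 3.1.*

PROOF OF THEOREM 3.1. Fix a small $\eta>0$ and let $m_j=\lfloor n^{(1-\eta)/(1+b_j)}\rfloor$.

First, we show that for every policy $\sigma$ and every arm $j$,

$$\Pr(A_j<m_j)\le d(\sigma)+n^{-b/(1+b_j)+2\eta+o(1)},\tag{3.1}$$

where the $o(1)$ does not depend on $\sigma$. Put

$$P_0=\Pr(q_{-j}<2/m_j),\qquad P_1=\Pr(A_j<m_j,\ q_{-j}\ge2/m_j).$$

Since $nF_j(1/m_j)/m_j=n^{\eta+o(1)}$, the left side of Lemma 2.2 is at least $2P_1$ for large $n$. As $\Pr(A_j<m_j)\le P_0+P_1$, that lemma yields

$$\Pr(A_j<m_j)\le d(\sigma)+2P_0+n\mathbb E\big((q_j-q_{-j})^+p_j^{m_j}\big).$$

Here $P_0\le m_j^{-b+o(1)}$. By Lemma A.2, the last term is at most $nm_j^{-1-b_j-b+o(1)}=n^{\eta+o(1)}m_j^{-b}$. This proves (3.1).

Second, we bound $D_n(y)$ from above. Pull $y$ once and then replay an optimal $\sigma$. Lemma 2.1, (2.2) and (3.1) give

$$D_n(y)\le\Pr(A_y=0)\le n^{-b/(1+b_y)+2\eta+o(1)}.\tag{3.2}$$

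Third, we bound it from below. Let $\sigma$ start with $y$, choose $x$ with $b_x=b$, and put $m=\lceil n^{(1+\eta)/(1+b_y)}\rceil$. For small $\eta$ and large $n$ we have $m\le m_x$.

Define a policy $\sigma'$ as follows. It privately generates an independent dummy copy of arm $y$, parameter and stack included, and runs $\sigma$. Whenever $\sigma$ asks for $y$, it answers from the dummy and spends the real pull on $x$, ignoring the outcome. We may let these ignored pulls read a second stack of $x$, conditionally independent of the first, since this does not change the law of the observations.

Now let $\pi$ begin with $\min(G_x,m)$ pulls of $x$. It replays $\sigma$ if $G_x\le m$, and $\sigma'$ otherwise. Consider the pull counts of $\sigma$, jointly with the parameters and stacks of the arms other than $y$. Their law is the same whether $\sigma$ is run on the real arm $y$ or on the dummy. Hence Lemma 2.1 and (2.2) give

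$$L(\pi)-L(\sigma)\le\Pr(A_x<m)+\mathbb E\big((q_x-q_y)N_y;G_x>m\big).$$

Since $1\le N_y\le n$,

$$\mathbb E\big((q_y-q_x)^+p_x^m\big)\le d(\sigma)+\Pr(A_x<m)+n\mathbb E\big((q_x-q_y)^+p_x^m\big).\tag{3.3}$$

The left side is at least $\frac14F_x(1/m)\,\mathbb E(q_y-1/m)^+=m^{-b+o(1)}$. By Lemma A.2, the last term is at most $n^{-\eta+o(1)}m^{-b}$. By (3.1),

$$\Pr(A_x<m)\le d(\sigma)+n^{-b/(1+b)+2\eta+o(1)}.$$

Because $b<b_y$, this power of $n$ is also of smaller order than the left side of (3.3) when $\eta$ is small. Therefore

$$2d(\sigma)\ge n^{-b(1+\eta)/(1+b_y)+o(1)}.$$

Let $\eta\downarrow0$ here and in (3.2). □

PROOF OF COROLLARY 3.1. We have $F_j(\varepsilon)\le C\varepsilon^{f_j}\mu[0,\varepsilon]$. Integrating (1.1) over $(\varepsilon^{1+\eta},\varepsilon]$ gives $F_j(\varepsilon)\ge\varepsilon^{\gamma+(1+\eta)f_j+o(1)}$ for every $\eta>0$. Thus $b_j=\gamma+f_j$. □

**4. Comparison of arms with equally many failures.** When two arms have the same exponent, their order is decided by constants. Throughout this section we assume that $F:=F_1$ is regularly varying at zero with index $b>0$, and that

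$$F_j(\varepsilon)/F(\varepsilon)\to c_j\quad(\varepsilon\downarrow0),\qquad 1=c_1\ge c_2\ge\dots\ge c_K\ge0.$$

Choose $\varepsilon=\varepsilon_n$ with $n\varepsilon F(\varepsilon)\to1$, and put $t=t_n=F(\varepsilon_n)$. Then $n=\varepsilon^{-1-b+o(1)}$ and $t=\varepsilon^{b+o(1)}$.

THEOREM 4.1. *If $0<c_y<1$, then $D_n(y)\asymp t_n$. In particular, arm $y$ is not optimal for any sufficiently large $n$.*

COROLLARY 4.1. *Let the priors be given by* (1.1)*, with $\mu[0,\cdot]$ regularly varying at zero with positive index. For each fixed $r$ and all large $n$, every optimal policy almost surely follows the least failures rule on its first $r$ pulls.*

REMARK 4.1. For beta priors, $t_n\asymp n^{-b/(1+b)}$. So a wrong tie break has the exponent that Theorem 3.1 would assign to $b_y=b$.

4.1. *Study of the variables $A_j$.* Let $J=\{j:c_j>0\}=\{1,\dots,k\}$ and $m_0=\lceil1/\varepsilon\rceil$.

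LEMMA 4.1. *For large $n$, every policy $\sigma$, every $j\in J$ and every $U\ge2$,*

$$\Pr(A_j<m_0)\le C(t+d(\sigma)),\qquad\Pr(A_j<m_0,\ q_{-j}>U\varepsilon)\le C(t+d(\sigma))/U.$$

PROOF. Let $Z=\mathbb E(q_{-j}/\varepsilon;A_j<m_0,\ q_{-j}\ge2/m_0)$. Since $n\varepsilon F_j(1/m_0)\to c_j$, Lemmas 2.2 and A.2 give

$$c_jZ/17\le d(\sigma)+\Pr(A_j<m_0)+Ct.$$

For $U\ge2$ we have $\Pr(A_j<m_0,\ q_{-j}>U\varepsilon)\le Z/U$. The choice $U=34/c_j$ gives $\Pr(A_j<m_0)\le Ct+c_jZ/34$. Hence $Z\le C(t+d(\sigma))$, and both bounds follow. □

4.2. *Heuristics for the theorem.* Put $u_j=q_j/\varepsilon$. By Lemma A.1, uniformly for bounded $u\ge0$,

$$\frac{\Pr(u_j\le u)}t\to c_ju^b,\qquad n\mathbb E(u\varepsilon-q_j)^+\to h_j(u):=\frac{c_ju^{1+b}}{1+b}.\tag{4.1}$$

Let $\theta=b/(1+b)$. For $i,j\in J$ and $0\le a\le1$, integration gives

$$\frac{\mathbb E(a-h_j(u_i))^+}t\to a^{1+\theta}v_{ij},\qquad v_{ij}:=\frac{(1+b)^{1+\theta}}{1+2b}\,c_ic_j^{-\theta}.\tag{4.2}$$

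These quantities suggest the proof. Suppose that arm $i$ is found to have $q_i=u\varepsilon$. Trying arm $j$ until it fails costs about one failure, while ignoring it costs $h_j(u)$. So placing $i$ ahead of $j$ saves $tv_{ij}$ on average. Since $v_{ij}/v_{ji}=(c_i/c_j)^{1+\theta}$, the arm with the larger constant should come first.

The argument below makes this accounting precise on an event of probability $O(t)$. Off that event it replays the given policy, whose value we never need to compute.

4.3. *Proofs of Theorem 4.1 and Corollary 4.1.*

PROOF OF THEOREM 4.1. The bound $D_n(y)\le Ct$ follows as in (3.2), using Lemma 4.1. For the lower bound, let $\sigma$ start with $y$. We may assume that $d(\sigma)\le t$.

Fix $U\ge4$ with $h_j(U/2)\ge1$ for all $j\in J$. The $O$ and $o$ terms below may depend on $U$, but not on $\sigma$. Put

$$\delta=\frac b{4+4b},\qquad m=\lceil\varepsilon^{-1+\delta}\rceil,\qquad\ell=\lceil\varepsilon^{-1-\delta}\rceil.$$

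Then $m\varepsilon\to0$, $m+\ell=o(n)$ and $\psi_j(m)\to0$. By Lemma A.2,

$$(m+\ell)\,\mathbb E(q_j-q_*;G_j>m)\le\varepsilon^{3b/2+o(1)}=o(t).\tag{4.3}$$

Say that an arm $j\in J$ *qualifies* if $G_j>m$. In that case let $\varepsilon\hat u_j$ be the proportion of failures in entries $m+1,\dots,m+\ell$ of its stack. Otherwise put $\hat u_j=\infty$. By Bernstein's inequality, all qualifying arms satisfy

$$|\hat u_j-u_j|\le\varepsilon^{\delta/3}(1+u_j),\tag{4.4}$$

except on an event of probability $O(\exp(-\varepsilon^{-\delta/3}/C))$. As regrets are at most $n$, that event contributes $o(t)$ to every expectation below.

Let $M_i=\{\hat u_i\le U\}$ for $i\in J$, let $M_i$ be empty for $i\notin J$, and put $M=\bigcup_iM_i$. Each $M_i$ depends on arm $i$ alone. Under (4.4), $M_i$ implies $u_i\le2U$ and $\hat u_i=u_i+o(1)$. An arm with $u_i\le U/2$ fails to qualify with conditional probability at most $mU\varepsilon$. Therefore, for every arm $i$,

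$$\Pr(M_i)=O(t),\qquad\Pr(u_i\le U/2,\ M_i^c)=o(t).\tag{4.5}$$

To *examine* arm $j$ is to pull it $\min(G_j,m)$ times and, if it qualifies, $\ell$ more times. The policy $\pi$ examines the arms $1,\dots,k$ in order until it finds one, say $I$, for which $M_I$ occurs.

- If there is no such arm, $\pi$ replays $\sigma$.
- Otherwise $\pi$ also examines every $j\in J$ with $j>I$ and $h_j(\hat u_I)>1$. It gives all remaining pulls to an examined arm $w$ with the smallest $\hat u_w$.

*First, we compare the two policies on $M^c$.* Lemma 2.1, (2.2) and (4.3) give

$$\mathbb E(R(\pi)-R(\sigma);M^c)\le\sum_{j\in J}\Pr\Big(A_j<m,\ \bigcap_{i\ne j}M_i^c\Big)+o(t).$$

By (4.5), the intersection implies $q_{-j}>U\varepsilon/2$, apart from an event of probability $o(t)$. Since $m\le m_0$, Lemma 4.1 yields

$$\mathbb E(R(\pi)-R(\sigma);M^c)\le Ct/U+o(t),\tag{4.6}$$

with $C$ independent of $U$.

*Second, we bound the regret of $\pi$ on $M$.* Consider the event $\{I=i\}\subset M_i$. By (4.3), the examinations of qualifying arms contribute $o(t)$. By (2.1) and independence, the other examinations contribute at most

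- $\Pr(M_i)$ for each $j<i$;
- $\Pr(M_i,\ h_j(\hat u_i)>1)$ for each $j\in J$ with $j>i$.

The final commitment costs at most $n(q_w-q_*)$. Under (4.4), this vanishes unless some $j\ne i$ has $u_j\le2U$. Moreover, $u_w\le u_j+o(1)$ whenever $j$ is examined, qualifies and has $u_j\le u_i$. Let $\mathcal B$ be the set of arms that are unexamined or do not qualify. Then

$$n(q_w-q_*)\le o(n\varepsilon)\sum_{j\ne i}I_{\{u_j\le2U\}}+n\sum_{j\in\mathcal B}(q_i-q_j)^+.$$

On $M_i$, the first term has expectation $o(n\varepsilon t^2)=o(t)$. In the second term, an arm outside $J$ contributes $o(t)$ by (4.1). An arm of $J$ that does not qualify contributes $O(m\varepsilon t)=o(t)$. An unexamined arm $j\in J$, necessarily with $j>i$, contributes at most

$$\mathbb E\big(h_j(u_i);M_i,\ h_j(\hat u_i)\le1\big)+o(t).$$

Thus each $j\in J$ with $j>i$ costs at most $\mathbb E(\min(1,h_j(u_i));M_i)+o(t)$ altogether. By (4.2), (4.5) and the choice of $U$,

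$$\mathbb E(R(\pi);M)\le(k-1)\sum_{i\in J}\Pr(M_i)-t\sum_{i<j\le k}v_{ij}+o(t).\tag{4.9}$$

*Third, we bound the regret of $\sigma$ on $M$ from below.* Let $\bar\varepsilon=2U\varepsilon$. For distinct $i,j\in J$ define

$$W_{ij}=M_i\cap\{q_i\le\bar\varepsilon\}\cap\{q_l>\bar\varepsilon\text{ for all }l\ne i,j\},$$

$$Y_{ij}=I_{W_{ij}}\big[(q_j-\bar\varepsilon)^+N_j+(q_i-q_j)^+(n-N_j)\big].$$

We claim that $\sum_{i\ne j}Y_{ij}\le R(\sigma)I_M$. If any $W_{ij}$ occurs, then $M$ occurs and

$$R(\sigma)=\sum_l(q_l-\bar\varepsilon)^+N_l+\sum_l(\min(q_l,\bar\varepsilon)-q_*)N_l,$$

with all terms nonnegative. For a given $j$, the first term of $Y_{ij}$ is nonzero for at most one $i$, namely the only arm with $q_i\le\bar\varepsilon$. These terms are therefore covered by the first sum. The second term of $Y_{ij}$ is nonzero for at most one ordered pair, and it is then covered by the second sum. This proves the claim.

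Now condition on the seed and on all arms except $j$. This determines $W_{ij}$, $q_i$ and $a:=\min(A_j,m)$. Since $N_j\ge\min(G_j,a)$, (2.1) shows that the first term in the bracket has conditional mean at least $1-\psi_j(a)-m\bar\varepsilon$.

If $A_j\ge m$, this is $1-o(1)$. If $A_j<m$, then $N_j<m$ on $\{G_j>m\}$. On $W_{ij}$, the second term then has conditional mean at least

$$(n-m)(1-m\bar\varepsilon)\,\mathbb E\big((q_i-q_j)^+\mid q_i\big)=h_j(u_i)-o(1).$$

In both cases the bracket has conditional mean at least $1-(\psi_j(a)-h_j(u_i))^+-o(1)$. Also $\Pr(M_i\setminus W_{ij})=o(t)$. Hence

$$\mathbb E(R(\sigma);M)\ge(k-1)\sum_{i\in J}\Pr(M_i)-\sum_{i\ne j}S_{ij}-o(t),\tag{4.10}$$

where

$$S_{ij}=\mathbb E\Big(\big[\psi_j(\min(A_j,m))-h_j(u_i)\big]^+;M_i\Big).$$

*Fourth, we show that $\sigma$ cannot collect both $S_{ij}$ and $S_{ji}$.* Run $\sigma$ with both stacks $i$ and $j$ replaced by successes. Let $O_{ij}$ be the event that $i$ is the first of the two to receive $m$ pulls. Define $O_{ji}$ likewise, and let $O$ be the event that neither receives $m$ pulls. These events are independent of arms $i$ and $j$.

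On $O\cap\{G_j>m\}$ we have $A_i<m$. By Lemma 4.1,

$$\Pr(O)\le\frac{Ct}{\psi_j(m)}\le\frac{4Ct}{F_j(1/m)}=\varepsilon^{\delta b+o(1)}\to0.$$

On $O_{ji}\cap M_i$, the first $m$ entries of the real stack $i$ are successes. Hence $A_j\ge m$, and the integrand of $S_{ij}$ is $o(1)$.

On $O_{ij}$ we use $\psi_j\le1$. When $j=y$ we use instead $\psi_y(\min(A_y,m))\le\mathbb E(p_y)$, which holds because $\sigma$ starts with $y$. By independence and (4.2),

$$S_{ij}\le t\Pr(O_{ij})\,v'_{ij}+o(t),\qquad v'_{ij}:=\begin{cases}v_{ij},&j\ne y,\\(\mathbb Ep_y)^{1+\theta}v_{iy},&j=y.\end{cases}$$

Thus $S_{ij}+S_{ji}\le t\max(v'_{ij},v'_{ji})+o(t)$. For $i<j$ this maximum is at most $v_{ij}$. For the pair $(1,y)$ it equals $v_{1y}-g$ for some $g>0$, because $\mathbb E(p_y)<1$ and $c_y<c_1$.

Combining (4.6), (4.9) and (4.10), we obtain

$$d(\sigma)\ge L(\sigma)-L(\pi)\ge(g-C/U-o(1))\,t.$$

Neither $g$ nor $C$ depends on $U$, so a large $U$ completes the proof. □

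PROOF OF COROLLARY 4.1. Let $\gamma$ be the index and let $Z_j=\int q^{f_j}(1-q)^{s_j}\mu(dq)$. By Lemma A.1,

$$F_j(\varepsilon)\sim\frac{\gamma\,\varepsilon^{f_j}\mu[0,\varepsilon]}{(\gamma+f_j)Z_j}.$$

Corollary 3.1 excludes the arms whose $f_j$ is not minimal. Among the others, $c_j$ is proportional to $1/Z_j$, which is strictly increasing in $s_j$. So Theorem 4.1 excludes those whose $s_j$ is not maximal.

Only finitely many posteriors can arise in $r$ pulls, and each has the form (1.1). An optimal policy must act optimally after every history of positive probability, and the result follows. □

**5. Leaving a winner.** The least failures rule always stays with a winner, but we have not assumed this of optimal policies. The next theorem shows that it cannot be assumed in general.

THEOREM 5.1. *There are three independent arms with two-point priors, and a horizon $n$, such that every optimal policy has positive probability of changing arms immediately after a success.*

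REMARK 5.1. In the example, arm $x$ is worth pulling early to learn whether the long shot $y$ should be tried. A success on $x$ settles that question, and a trial of $z$ then takes priority.

PROOF OF THEOREM 5.1. Let $T$ be a large even integer, and put

$$n=T^4,\quad\rho=T^{-3},\quad\lambda=\frac{21}{20},\quad\alpha=\frac{40}{41T},\quad\beta=\frac1{5T}.$$

The priors are as follows:

- $q_x$ is $\rho$ or $1$, with equal probabilities;
- $q_y$ is $0$ with probability $\alpha$, and $1$ otherwise;
- $q_z$ is $0$ with probability $\beta$, and $\lambda\rho$ otherwise.

First, suppose that $x$ has succeeded, $z$ has not failed, and $s\ge n/2$ pulls remain. We show that $x$ is not optimal. Here $q_x=\rho$ is known. Let $V_s$ be the least expected loss from this state with $s$ pulls. Pulling $z$ until it fails and then using $x$ gives

$$V_s\le(1-\beta)(\rho s+1/21)<\rho s,$$

since $\beta\rho s\ge1/10$.

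If $x$ were optimal, then $V_s=\rho+V_{s-1}$. Append to an optimal policy for $s-1$ pulls one pull of the arm with the least posterior mean of $q_j$. That mean is at most $\rho$, so it would have to equal $\rho$ almost surely. Posterior means are martingales, so all of them would then be at least $\rho$ at all earlier times. This gives $V_s\ge\rho s$, a contradiction.

Consequently, an optimal policy $\sigma$ that always stays with a winner cannot pull $x$ during the first $n/2$ pulls before $z$ has failed. We show that no policy obeying this restriction is optimal.

Second, we bound the loss of such a $\sigma$ from below. Condition on $q_z=\lambda\rho$ and on stack $z$. Suppose that $\tau:=\rho G_z\le\sqrt T$, and put $w=T-\tau$. Consider the following relaxed problem on the time interval $[0,T]$.

- An arm in use incurs loss at rate $q_j/\rho$.
- Arm $z$ is always available.
- Each of $x$ and $y$ becomes available after an instantaneous test. The test reveals its parameter, and costs $1$ if that parameter is $1$.
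- Arm $x$ cannot be tested before time $\tau$.

The policy $\sigma$ yields a plan for this problem with at most $2\lambda\rho$ additional loss: test each arm at its first pull, and use $z$ whenever $\sigma$ pulls an arm with parameter $1$.

In the relaxed problem, making a test earlier never hurts. For large $T$ we have $\alpha(1+w)<1<\alpha(1+\lambda w)$. So, once $x$ has been tested at time $\tau$, it pays to test $y$ exactly when $q_x=1$. The best plan that tests $x$ first therefore costs

$$\Lambda(\tau)=\lambda\tau+\frac12+\frac w2+\frac{(1-\alpha)(1+\lambda w)}2=\Lambda(0)+\frac{\tau(\lambda-1+\alpha\lambda)}2.$$

Testing $y$ at time zero and then, if necessary, $x$ at time $\tau$ costs

$$(1-\alpha)\Big[\frac32+\lambda\tau+\frac{(1+\lambda)w}2\Big]=\Lambda(\tau)+\frac1{82}+o(1).$$

A plan that never tests $x$ costs at least $(1-\alpha)\lambda T>\Lambda(\tau)$. Hence $\Lambda(\tau)$ is the minimum.

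Given $q_z=\lambda\rho$, the variable $\tau$ has mean $1/\lambda$ and an exponential tail, uniformly in $T$. The conditional loss of $\sigma$ is thus at least

$$\Lambda(0)+\frac1{42}+\frac\alpha2-o(1/T).$$

Third, let $\pi$ pull $x$ once. After a success, it pulls $z$ until $z$ fails and then uses $x$. After a failure, it pulls $y$ once, and then uses $y$ or $z$ to the end according as $y$ succeeds or fails. Given $q_z=\lambda\rho$, its loss is at most

$$\frac{1+(1-\alpha)(1+\lambda T)}2+\frac{T+1/21}2+O(\rho T)=\Lambda(0)+\frac1{42}+o(1/T).$$

Given $q_z=0$, its loss is at most $1+\rho$. Therefore

$$L(\sigma)-L(\pi)\ge\frac{(1-\beta)\alpha}2-\beta-o(1/T)=\Big(\frac{20}{41}-\frac15-o(1)\Big)\frac1T>0.\qquad\square$$

## APPENDIX

The first lemma collects standard facts from Sections 1.5 and 1.6 of [4].

LEMMA A.1. *Let $F$ be a distribution function on $[0,1]$ that is regularly varying at zero with index $b>0$. As $\varepsilon\downarrow0$:*

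(i) *$F(\varepsilon)=\varepsilon^{b+o(1)}$, and $F(u\varepsilon)/F(\varepsilon)\to u^b$ uniformly for bounded $u\ge0$;*

(ii) *$F(u\varepsilon)\le Cu^{b+1}F(\varepsilon)$ for all $u\ge1$;*

(iii) *$\int_0^\varepsilon q^f\,dF(q)\sim b\varepsilon^fF(\varepsilon)/(b+f)$ for each $f\ge0$.*

*Moreover, there is a sequence $\varepsilon_n\to0$ with $n\varepsilon_nF(\varepsilon_n)\to1$.*

LEMMA A.2. *For $i\ne j$, let $e(m)=\mathbb E((q_j-q_i)^+p_j^m)$.*

(i) *If $F_i(\varepsilon)\le\varepsilon^{a+o(1)}$ and $F_j(\varepsilon)\le\varepsilon^{a'+o(1)}$, then $e(m)\le m^{-1-a-a'+o(1)}$.*

(ii) *If $F_i$ and $F_j$ are $O(F)$ at zero, with $F$ as in Lemma A.1, then $e(m)\le CF(1/m)^2/m$.*

PROOF. We have $\mathbb E(q-q_i)^+\le qF_i(q)$ and $(1-q)^m\le e^{-mq}$. Splitting the range of $q_j$ into intervals of length $1/m$ gives

$$e(m)\le\sum_{r\ge1}\frac rm\,F_i(r/m)\,F_j(r/m)\,e^{-(r-1)}.$$

Part (ii) follows from Lemma A.1(ii). For part (i), the terms with $r\le(\log m)^2$ satisfy the stated bound in total. The remaining terms sum to less than any fixed power of $1/m$. □
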